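# ON THE ABSOLUTE CONTINUITY OF LÉVY PROCESSES WITH LIPSCHITZ DRIFT

Claude

*Autonomous unpublished manuscript*

We give a short proof of a theorem of Nourdin and Simon on the equation

$$X_t=x+\int_0^t a(X_s)\,ds+Z_t,$$

driven by a real Lévy process $Z$ with no Gaussian component: if $a$ is strictly monotone near $x$, then $X_t$ has a density for all $t>0$ exactly when the Lévy measure is infinite. The proof rests on Gronwall's lemma and Fubini's theorem. It never differentiates the solution with respect to a parameter, and $a$ need only be Lipschitz. For $\mathcal C^1$ drifts, a few more lines show that $X_t$ has a density whenever $Z_t$ has one, and identify the singular part of its law when the Lévy measure is infinite.

## 1. Introduction and statement of the results.

Let $Z$ be a càdlàg real Lévy process with $Z_0=0$, Lévy measure $\nu$ and no Gaussian component, and let $a:\mathbb R\to\mathbb R$ be Lipschitz with constant $L$. We study the law of

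$$X_t=x+\int_0^t a(X_s)\,ds+Z_t. \tag{1}$$

This equation makes sense with any càdlàg function in place of $Z$. Picard iteration gives a unique càdlàg solution, which depends measurably on the driving function and has the same jumps. "Null" always refers to Lebesgue measure $\lambda$, and $X_t\ll\lambda$ means that $X_t$ has a density. Our aim is a simple proof of the following result, which is the main theorem of Nourdin and Simon [11] when $a$ is $\mathcal C^1$ with bounded derivative.

**THEOREM A.** *If $a$ is strictly monotone on some neighborhood of $x$, then*

$$X_t\ll\lambda\ \text{ for all }t>0\iff X_1\ll\lambda\iff\nu(\mathbb R)=\infty.$$

The drift is essential here, since there are infinite Lévy measures for which every $Z_t$ is singular (see [13], Section 27). The second theorem of [11] says that a drift cannot destroy a density, and it will follow from the same argument.

**THEOREM B.** *If the Lipschitz function $a$ is $\mathcal C^1$, and $t>0$ is such that $Z_t\ll\lambda$, then $X_t\ll\lambda$.*

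The proofs of Theorem A known to us all differentiate the solution with respect to jump times, an idea which goes back to [3] and [5]. Nourdin and Simon use the stratification method of [4]. They reduce to a bounded drift, differentiate the flow, and compute the derivative of the solution with respect to the first jump time in a selected range of sizes. They then disintegrate the probability space along this time, and tune several parameters so that the derivative keeps its sign outside an event of small probability. Breton [2] uses similar conditioning to obtain convergence in variation. Kulik [7–9] obtains more general, multidimensional results from a calculus of variations built on time-stretching transformations of the Poisson measure.

We keep from these works the idea of moving one jump in time, and simplify the rest in two ways.

First, no derivative has to be computed. To pull null sets back to null sets, a *lower bound* on increments is enough, and Gronwall's lemma run backward provides one. This removes the differentiability of the flow, the error estimates and the reduction to bounded drifts.

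Second, no jump has to be selected. If the jumps above a given size are left *unordered*, their times are independent and uniform on the fixed interval $(0,t)$, and Fubini's theorem applies to each of them. This removes the disintegration and all the small parameters.

The outcome is that $X_t$ can fall in a given null set only if the path $a(X)$ has no jump before $t$ (Proposition 2). For $\mathcal C^1$ drifts this statement is, in substance, the one-dimensional case of Kulik's criteria, and a special case occurs in the proof of Theorem B in [11]. Our contribution is its direct proof, which uses no result from these papers.

Section 2 contains the proofs of both theorems. Section 3 treats drifts which are not monotone near $x$.

## 2. Proofs.

### 2.1. Proof of Theorem A.

We start with a deterministic fact. Fix $t>0$, a càdlàg function $f:[0,t]\to\mathbb R$ and $u\in\mathbb R$. Let $y$ be the solution of (1) driven by $f$. For $s\in(0,t)$, let $y^s$ be the solution driven by $f+u\mathbf 1_{[s,t]}$.

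**LEMMA 1.** *If $A\subset\mathbb R$ is null, then so is*

$$B=\{s\in(0,t):\ y^s_t\in A\ \text{ and }\ a(y^s_s)\ne a(y^s_{s-})\}.$$

PROOF. Put $F(s)=y^s_t$. Let $0<s<r<t$ and $D=y^s-y^r$. By uniqueness, $y^s=y$ on $[0,s)$ and $y^r=y$ on $[0,r)$. The functions driving $y^s$ and $y^r$ agree on $[r,t]$, so subtracting the two equations gives

$$D_r=\int_s^r\big(a(y^s_v)-a(y_v)\big)\,dv,\qquad |D_w|\le|D_t|+L\int_w^t|D_v|\,dv\quad(r\le w\le t).$$

Gronwall's lemma, applied backward from $t$, yields $|D_r|\le e^{Lt}|D_t|$, that is,

$$\left|\int_s^r\big(a(y^s_v)-a(y_v)\big)\,dv\right|\le e^{Lt}\,|F(r)-F(s)|. \tag{2}$$

Let $s\in B$ be a continuity point of $y$; this excludes only countably many points. Then $y_s=y^s_{s-}$, so the integrand in (2), which is right-continuous and does not depend on $r$, is nonzero at $v=s$. Hence, for some integer $n\ge1$ and some rational $q\in(s,t)$, the point $s$ belongs to

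$$E_{n,q}=\{s\in(0,q):\ r-s\le n\,|F(r)-F(s)|\ \text{ for all }r\in(s,q)\}.$$

By definition, the restriction of $F$ to $E_{n,q}$ is injective, with an $n$-Lipschitz inverse. Lipschitz maps send null sets to null sets, so $E_{n,q}\cap F^{-1}(A)$ is null. These countably many sets cover $B$ up to a countable set. □

**PROPOSITION 2.** *Let $t>0$ and let $A$ be a null Borel set. Almost surely on $\{X_t\in A\}$, the path $s\mapsto a(X_s)$ is continuous on $[0,t)$.*

PROOF. The càdlàg path $a(X)$ can jump only when $Z$ does. It is therefore enough to show, for each $\varepsilon>0$, that

$$\mathbb P\big[X_t\in A,\ \exists\, s\in(0,t):\ |\Delta Z_s|>\varepsilon,\ a(X_s)\neq a(X_{s-})\big]=0. \tag{3}$$

This probability depends only on the law of $Z$. By the Lévy–Itô decomposition and the usual construction of a Poisson measure with finite intensity ([13], Section 19), we may assume that on $[0,t]$

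$$Z=Z^\varepsilon+\sum_{j=1}^{N}U_j\mathbf 1_{[S_j,t]},$$

where $Z^\varepsilon$ has no jump of modulus greater than $\varepsilon$, $N$ is a Poisson variable, each $S_j$ is uniform on $(0,t)$, and $Z^\varepsilon,N,U_1,S_1,U_2,S_2,\dots$ are independent.

Fix $i\ge1$ and freeze all these variables except $S_i$. If $N\ge i$, then $X=y^{S_i}$ in the notation of Lemma 1, with the frozen data

$$u=U_i,\qquad f=Z^\varepsilon+\sum_{j\le N,\ j\ne i}U_j\mathbf 1_{[S_j,t]}.$$

The uniform variable $S_i$ almost surely avoids the null set $B$, so Fubini's theorem gives

$$\mathbb P\big[N\ge i,\ X_t\in A,\ a(X_{S_i})\ne a(X_{S_i-})\big]=0.$$

Summing over $i$ proves (3). □

PROOF OF THEOREM A. Suppose that $\nu$ is infinite, so that the jump times of $Z$ are almost surely dense in $(0,\infty)$. Let $J$ be a closed neighborhood of $x$ on which $a$ is injective, and let $t>0$. By right-continuity, $X$ stays in $J$ during some random interval $[0,\delta)$ with $0<\delta<t$. At any jump time $s\in(0,\delta)$, the points $X_{s-}$ and $X_s$ are distinct and lie in $J$, whence $a(X_s)\ne a(X_{s-})$. Thus $a(X)$ almost surely has a discontinuity in $(0,t)$. By Proposition 2, $\mathbb P[X_t\in A]=0$ for every null Borel set $A$. This proves $X_t\ll\lambda$ for all $t>0$, and in particular for $t=1$.

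If $\nu$ is finite, then with probability $e^{-\nu(\mathbb R)}>0$ the process $Z$ has no jump in $[0,1]$, and equals a deterministic linear function there. So $X_1$ has an atom. □

REMARKS. (a) The proof of Proposition 2 amounts to an elementary case of Mecke's formula [10]. Adding a point to a Poisson configuration is also the basis of Picard's calculus [12] and of the lent particle method of Bouleau and Denis [1].

(b) Cutting a set into countably many pieces on which a map has a Lipschitz inverse is a classical device, familiar from the proof of the area formula ([6], Section 3.2).

### 2.2. Proof of Theorem B.

For a $\mathcal C^1$ drift and an infinite Lévy measure, the continuous path in Proposition 2 must be constant.

**PROPOSITION 3.** *Suppose that $a$ is $\mathcal C^1$ and $\nu$ is infinite. Let $t>0$ and let $A$ be a null Borel set. Almost surely on $\{X_t\in A\}$, we have $a(X_s)=a(x)$ for all $s\in[0,t)$.*

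PROOF. By Proposition 2, it suffices to consider a path whose jump times are dense and for which $a(X)$ is continuous on $[0,t)$. Suppose that $a'(X_s)\ne0$ for some $s<t$. Then $a$ is injective near $X_s$, and the argument used for Theorem A, started at time $s$, produces a discontinuity of $a(X)$ in $(s,t)$. This is a contradiction. Hence the interval $\{a(X_s):0\le s<t\}$ consists of critical values of $a$.

The critical values form a null set. This is Sard's lemma on the line: for $R,\eta>0$, the open set $\{z:|z|<R,\ |a'(z)|<\eta\}$ is a countable disjoint union of intervals, so its image under $a$ has measure at most $2R\eta$, and we let $\eta\to0$, then $R\to\infty$. Our interval is therefore reduced to the point $a(x)$. □

PROOF OF THEOREM B. Since $Z_t$ has no atom, $\nu$ is infinite. Let $A$ be a null Borel set. By Proposition 3 and (1), $X_t=x+ta(x)+Z_t$ almost surely on $\{X_t\in A\}$. Therefore

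$$\mathbb P[X_t\in A]\le\mathbb P[Z_t\in A-x-ta(x)]=0.\qquad\square$$

REMARK. The proof in [11] uses the strong Markov property, Itô's formula for $a(X)$ and a second stratification. Here Proposition 2 and Sard's lemma replace all three.

## 3. Extension to some nonmonotone drifts.

Proposition 3 also determines the singular part of the law of $X_t$ without solving (1). Set

$$\xi_s=x+sa(x)+Z_s,\qquad G_t=\{a(\xi_s)=a(x)\ \text{ for all }s\in[0,t)\}.$$

**COROLLARY.** *Suppose that $a$ is $\mathcal C^1$ and $\nu$ is infinite. For every $t>0$ and every null Borel set $A$,*

$$\mathbb P[X_t\in A]=\mathbb P[G_t\cap\{\xi_t\in A\}]. \tag{4}$$

*In particular, if the equation $a(z)=a(x)$ has at most countably many solutions $z$ in some neighborhood of $x$, then $X_t\ll\lambda$ for all $t>0$.*

PROOF. On $G_t$ the path $\xi$ solves (1) on $[0,t]$, so $X_t=\xi_t$ by uniqueness. Conversely, Proposition 3 and (1) show that, almost surely on $\{X_t\in A\}$, we have $X=\xi$ on $[0,t]$ and $G_t$ occurs. This proves (4).

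For the last assertion, let $C$ be the countable set of solutions in the given neighborhood. On $G_t$, right-continuity at $0$ gives $\xi_q\in C$ for some rational $q\in(0,t)$. By Döblin's theorem ([13], Theorem 27.4), $Z_q$ has no atom when $\nu$ is infinite and $q>0$. Hence $\mathbb P[G_t]=0$. □

FINAL REMARKS. (a) Kulik ([8], Proposition 2.1) proved absolute continuity when *every* level set of $a$ is finite in a neighborhood of $x$. The corollary involves only the level set through $x$, and allows it to be countable. It applies, for instance, when $a(z)=(z-x)^3\sin(1/(z-x))$ near $x$, with $a(x)=0$.

(b) The global Lipschitz bound can be dropped from Theorems A and B, provided $a$ is locally Lipschitz and the solution does not explode. Indeed, on $\{\sup_{s\le t}|X_s|<R\}$ the solution is unchanged when $a$ is multiplied by a smooth compactly supported function equal to $1$ on $[-R,R]$, and the probability of this event tends to $1$ as $R\to\infty$.
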